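\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\RE}{\mathrm{Re}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Sch}{\mathcal{S}}

\title[Exterior square gamma factors and twists of small rank]{Exterior square gamma factors for representations of $\GL_n$: twists of small rank and non-automorphic Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

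\begin{document}

\begin{abstract}
We find the least $r$ for which the Rankin--Selberg gamma factors of a generic representation of $p$-adic $\GL_n$, twisted by $\GL_1,\dots,\GL_r$, determine its exterior square gamma factor. It is $n/2-1$ if $n\equiv 2 \pmod 4$, and $\lfloor n/2\rfloor$ otherwise. For $n=6$ we prove a global version: if an admissible representation of $\GL_6(\A)$ has nice twists by $\GL_1$ and $\GL_2$, then its exterior square $L$-function has meromorphic continuation and a functional equation. Such a representation need not be automorphic. We apply this to an $L$-function of degree $15$ on $\GL_3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finite extension of $\mathbb{Q}_p$, and let $\psi$ be a non-trivial additive character of $k$. An irreducible generic representation $\pi$ of $\GL_n(k)$ has Rankin--Selberg gamma factors $\gamma(s,\pi\times\tau,\psi)$. It also has an exterior square gamma factor $\gamma(s,\pi,\wedge^2,\psi)$, defined by the integrals of Jacquet and Shalika \cite{JS90} and the functional equation of Matringe and Cogdell--Matringe \cite{Mat14,CM15}. Building on \cite{KR12,CST17,JLST}, Raghunathan \cite{Rag} shows that this is the Artin factor.

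Write $\pi_1\sim_r\pi_2$ if $\pi_1$ and $\pi_2$ have the same central character and
$$\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$$
for every supercuspidal representation $\tau$ of $\GL_t(k)$ with $t\le r$. The local converse theorem of Chai \cite{Cha19} and Jacquet--Liu \cite{JL18} says that $\pi_1\sim_{\lfloor n/2\rfloor}\pi_2$ forces $\pi_1\cong\pi_2$. In this paper we ask whether the exterior square is known before the representation is.

The question is suggested by a formula of Ye and Zelingher \cite{YZ20}. For a cuspidal representation of $\GL_{2m}(\mathbb{F}_q)$ without a Shalika vector, they express the exterior square gamma factor through values of the Bessel function at block antidiagonal matrices. All the blocks that occur have even size. So when $m$ is odd, none of these matrices has a corner at the middle position $m$. In Nien's proof of the converse theorem over finite fields \cite{Nie14}, that corner is the only one which calls for twists of rank $m$. Our first result turns this remark into a sharp statement over $k$.

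\begin{thmA}
Let $n\ge3$. Put $r(n)=n/2-1$ if $n\equiv2\pmod4$, and $r(n)=\lfloor n/2\rfloor$ otherwise. If $\pi_1,\pi_2$ are irreducible generic representations of $\GL_n(k)$ with $\pi_1\sim_{r(n)}\pi_2$, then
$$\gamma(s,\pi_1,\wedge^2,\psi)=\gamma(s,\pi_2,\wedge^2,\psi).$$
For every $n$ and $k$, this is false with $r(n)-1$ in place of $r(n)$.
\end{thmA}

We prove it in Section \ref{sec:local}. The main step is Proposition \ref{prop:compare}: two suitable Whittaker functions agree wherever the lower left $m\times m$ minor vanishes. The tools are those of the local converse problem, namely a proposition of Chen \cite{Che06} and Howe vectors as used in \cite{Bar05,Cha19}.

In Section \ref{sec:global} we work over a number field $F$ with adele ring $\A$. The global Jacquet--Shalika integral is the integral of a cusp form, and its functional equation comes from automorphy. We show that for $n=6$ much less is enough.

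\begin{thmB}
Let $\Pi$ be an irreducible admissible representation of $\GL_6(\A)$ whose Euler product converges in a half plane. Assume that its central character $\omega$ is a Hecke character, normalized to be trivial on $\mathbb{R}_{>0}$. Suppose that $L(s,\Pi\times\tau)$ is nice for every cuspidal representation $\tau$ of $\GL_1(\A)$ or $\GL_2(\A)$. Let $S$ be a finite set of places containing the archimedean places, a finite place, and all places where $\Pi$ or $\psi$ ramifies. Then $L^S(s,\Pi,\wedge^2)$ has meromorphic continuation to $\C$, and
$$L^S(s,\Pi,\wedge^2)=\prod_{v\in S}\gamma(s,\Pi_v,\wedge^2,\psi_v)\cdot L^S(1-s,\widetilde\Pi,\wedge^2).$$
The product $L^S(s,\Pi,\wedge^2)L^S(3s-1,\omega)$ has no poles outside $\{\frac13,\frac23,1\}$. The function $L^S(s,\Pi,\wedge^2)$ is holomorphic for $\RE(s)>\frac23$, except for at most a simple pole at $s=1$ when $\omega=1$.
\end{thmB}

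Here \emph{nice} has its usual meaning: the complete $L$-function and its dual are entire, are bounded in vertical strips, and satisfy the standard functional equation. The converse theorem of Cogdell and Piatetski-Shapiro \cite{CPS99} would need twists up to rank $4$, and Jacquet's conjectural bound is $3$. The hypotheses of Theorem B do not imply automorphy (Remark \ref{rem:nonaut}).

We replace the cusp form by the Whittaker series of \cite{CPS94}, which have only a parabolic invariance. Their Shalika coefficients are not automorphic on $\GL_3$, but their constant terms agree. From this we build a function which is automorphic on $\GL_2$, and whose constant term is the error in the desired functional equation. Poisson summation then removes the error. The idea of combining several partial symmetries to continue a Dirichlet series is familiar from the work of Bump, Friedberg and Hoffstein \cite{BFH96}.

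In Section \ref{sec:application} we take $\Pi=\Sym^2\pi$ for $\pi$ on $\GL_3$. The representation $\varrho=\wedge^2\Sym^2$ of $\GL_3(\C)$ is irreducible, with highest weight $(3,1,0)$ and dimension $15$.

\begin{thmC}
Let $\pi$ be a cuspidal representation of $\GL_3(\A)$ which is not essentially self-dual, with central character $\omega_\pi$ trivial on $\mathbb{R}_{>0}$. For $S$ as above, $L^S(s,\pi,\varrho)L^S(3s-1,\omega_\pi^4)$ is holomorphic outside $\{\frac13,\frac23,1\}$. In particular $L^S(s,\pi,\varrho)$ has no pole with $\RE(s)>\frac23$ and $s\neq1$.
\end{thmC}

The meromorphic continuation of $L^S(s,\pi,\varrho)$ is not new. It follows from the adjoint lifting to $\GL_8$, proved by Gan \cite{Gan} under a local hypothesis and in \cite{Tri} in general. That method gives a quotient whose denominator has degree $9$, and so it gives no control of the poles inside the critical strip. Theorem C confines them to the zeros of one Hecke $L$-function, apart from the points $\frac13$ and $\frac23$. Its proof does not use the trace formula.

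The global theory falls short of the local one in two ways. We do not exclude poles at the zeros of $L(3s-1,\omega)$. We also do not prove Theorem B for $n=10$, where it would apply to exterior squares from $\GL_5$. Remark \ref{rem:limit} explains where the argument stops.

\section{The Jacquet--Shalika integral over a local field}\label{sec:local}

In this section we recall the local integrals, compare Whittaker functions of two representations with equal twisted gamma factors, and deduce Theorem A.

\subsection{Preliminaries and notations}

\subsubsection{Notations}
Let $\mathfrak{o}$, $\mathfrak{p}$ and $\varpi$ be the ring of integers of $k$, its maximal ideal and a uniformizer. A change of $\psi$ multiplies our gamma factors by quantities that involve $\pi$ only through its central character. We may therefore assume that $\psi$ is trivial on $\mathfrak{o}$ and not on $\mathfrak{p}^{-1}$.

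The group $G=\GL_n(k)$ acts on the right on row vectors, with basis $e_1,\dots,e_n$. Let $Z$ be its center, $N$ the upper triangular unipotent subgroup, and $P$ the stabilizer of $e_n$. We regard $\psi$ as a character of $N$ in the usual way. For a subspace $E\subset k^n$, let $N_E$ be the group of elements acting trivially on $E$ and on $k^n/E$. We identify a generic representation with its Whittaker model, and write $\rho$ for right translation.

\subsubsection{Kirillov models and twists}
For a row vector $z\ne0$, put $G_z=\{g\in G: e_ng\in k^\times z\}$. By the theory of derivatives \cite{BZ77}, an irreducible generic $\pi$ contains a canonical subspace $\pi[z]$, the bottom piece of its filtration with respect to the stabilizer of $z$. Restriction to $G_z$ identifies $\pi[z]$ with the space of all smooth functions on $G_z$ that transform on the left by $\omega_\pi\psi$ under $ZN$ and have compact support modulo $ZN$.

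If $\pi_1,\pi_2$ have the same central character, we obtain an isomorphism
$$A_z:\pi_1[z]\to\pi_2[z],\qquad A_zW|_{G_z}=W|_{G_z}.$$
It depends only on the line through $z$, and
\begin{equation}\label{eq:equiv}
A_{zh^{-1}}\,\rho(h)=\rho(h)\,A_z\qquad(h\in G).
\end{equation}

\begin{prop}[{\cite[Section 3]{Che06}, \cite[Section 2]{JL18}}]\label{prop:chen}
Suppose that $\pi_1\sim_r\pi_2$, and let $W\in\pi_1[z]$. Then $A_zW(g)=W(g)$ whenever $zg^{-1}\in\langle e_{n-r},\dots,e_n\rangle$.
\end{prop}

The references treat $z=e_n$. In that case the set of such $g$ is the union of the double cosets $N\alpha^iZP$ for $0\le i\le r$, where $\alpha=\left(\begin{smallmatrix}&I_{n-1}\\1&\end{smallmatrix}\right)$. The general case follows from \eqref{eq:equiv}.

\subsubsection{Howe vectors}
For $M\ge1$, let $J_M$ be the group of matrices $g$ with $g_{ij}-\delta_{ij}\in\mathfrak{p}^{M(1+2i-2j)}$ for all $i,j$. The formula $\psi_M(g)=\psi(\sum_i g_{i,i+1})$ defines a character of $J_M$. The compact groups $N_M=N\cap J_M$ increase and exhaust $N$. Given $W\in\pi$ with $W(1)=1$, put
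$$W_M=\frac{1}{\mathrm{vol}(N_M)}\int_{N_M}\psi^{-1}(u)\,\rho(u)W\,du .$$
Then $W_M(1)=1$. For large $M$ we have $\rho(j)W_M=\psi_M(j)W_M$ for all $j\in J_M$; see \cite{Bar05,Cha19}. We always take $M$ this large.

\begin{lem}\label{lem:howe}
If $b\in P$ is lower triangular, then $W_M(b)=1$ for $b\in J_M$, and $W_M(b)=0$ otherwise.
\end{lem}

\begin{proof}
The first case is clear. Suppose that $W_M(b)\ne0$, and that the rows of $b$ below row $j$ are those of the identity. Let $u\in N_M$ differ from the identity only in column $j+1$. Then $bub^{-1}\in N$, so $\psi(bub^{-1})=\psi(u)$. This says that $\psi(\sum_{i\le j}(b_{ji}-\delta_{ji})u_{i,j+1})=1$ for all such $u$. Hence $b_{ji}-\delta_{ji}\in\mathfrak{p}^{M(1+2j-2i)}$.

So the matrix $b_j$ obtained from the identity by inserting row $j$ of $b$ lies in $J_M$. Replace $b$ by $bb_j^{-1}$, and use descending induction on $j$.
\end{proof}

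\subsection{The Jacquet--Shalika integral}\label{subsec:localJS}
Let $n=2m$. For $g\in\GL_m$ and an $m\times m$ matrix $X$, write
$$g^\Delta=\begin{pmatrix}g&\\&g\end{pmatrix},\qquad u(X)=\begin{pmatrix}I_m&X\\&I_m\end{pmatrix}.$$
The products $u(X)g^\Delta$ form the Shalika subgroup. It preserves $L=\langle e_{m+1},\dots,e_{2m}\rangle$. Let $\sigma$ be the permutation matrix with $e_{2i-1}\sigma=e_i$ and $e_{2i}\sigma=e_{m+i}$ for $1\le i\le m$. Put
$$W^{\mathrm{Sh}}(g)=\int W(\sigma u(X)g^\Delta)\,dX,$$
where $X$ runs over the strictly lower triangular matrices. For a Schwartz function $\Phi$ on row vectors, let $\hat\Phi(\xi)=\int\Phi(x)\psi(x\xi)\,dx$, a function on column vectors. The Jacquet--Shalika integral and its dual are
\begin{align*}
J(s,W,\Phi)&=\int_{N_m\backslash\GL_m(k)}W^{\mathrm{Sh}}(g)\,\Phi(e_mg)\,|\det g|^s\,dg,\\
\tilde J(s,W,\Phi)&=\int_{N_m\backslash\GL_m(k)}W^{\mathrm{Sh}}(g)\,\hat\Phi(g^{-1}\,{}^te_1)\,|\det g|^{s-1}\,dg,
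\end{align*}
where, in these two formulas, $N_m$ is the upper triangular unipotent subgroup of $\GL_m(k)$. This form of the dual integral is recorded in \cite[Section 3.1]{YZ20}. The integrals converge in opposite half planes, and their continuations satisfy
\begin{equation}\label{eq:localFE}
\tilde J(s,W,\Phi)=\gamma(s,\pi,\wedge^2,\psi)\,J(s,W,\Phi).
\end{equation}

\begin{lem}\label{lem:const}
Let $\Phi$ be the characteristic function of a small ball around $e_m$. Then $J(s,\rho(\sigma^{-1})W_M,\Phi)$ is a non-zero constant.
\end{lem}

\begin{proof}
Up to a positive constant, the integral is
$$\iint W_M(\sigma u(X)b^\Delta\sigma^{-1})\,|\det b|^{s-1}\,dX\,db,$$
where $b$ runs over the lower triangular matrices with last row $e_m$. The argument of $W_M$ is lower triangular and lies in $P$. By Lemma \ref{lem:howe}, the integral is the volume of a non-empty compact open set.
\end{proof}

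\subsection{A comparison of Whittaker functions}
Let $n=2m$ with $m\ge2$. The parity of $m$ plays no role in this subsection.

\begin{prop}\label{prop:compare}
Suppose that $\pi_1\sim_{m-1}\pi_2$, and that the proper Jacquet modules of $\pi_1$ and $\pi_2$ vanish, except possibly those of type $(m,m)$. Let $W\in\pi_1$ with $W(1)=1$. For all large $M$ there is $W'\in\pi_2$ such that
$$W_M(g)=W'(g)\qquad\text{whenever }Lg\cap L\neq0 .$$
\end{prop}

\begin{proof}
\emph{Step 1. For large $M$, we have $W_M\in\pi_1[z]$ for every non-zero $z\in L$.}

Only the derivatives of $\pi_1$ of orders $m$ and $2m$ can be non-zero. So a vector lies in $\pi_1[z]$ provided that it dies in the Jacquet module $(\pi_1)_{N_E}$ for every $m$-dimensional $E$ containing $z$.

Frobenius reciprocity maps $\pi_1$ to the representation induced from $(\pi_1)_{N_L}$. The latter is a space of sections over the Grassmannian, with fiber $(\pi_1)_{N_E}$ at $E$. Restrict these sections to the closed set $\{E: E\cap L\ne0\}$. This set is a union of $N$-orbits. Each of them contains a subspace $E=\langle e_i:i\in I\rangle$ with $I\ne\{1,\dots,m\}$. There is then an index $j\notin I$ with $j+1\in I$, so $\psi$ is non-trivial on $N\cap N_E$.

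It follows, orbit by orbit, that the restricted sections have no $(N,\psi)$-coinvariants. Hence $W_M$ restricts to zero for large $M$. Fix such an $M$, and call it $M_0$.

\emph{Step 2. The map $z\mapsto A_zW_{M_0}$ takes finitely many values.}

Let $K$ be an open subgroup fixing $W_{M_0}$ and $A_zW_{M_0}$. By \eqref{eq:equiv}, the map is constant on $zK$. It is thus locally constant on the compact space $\mathbb{P}(L)$.

\emph{Step 3. These values have the same image in $(\pi_2)_{Y,\psi}$, where $Y$ is the subgroup of $N$ fixing $L$ pointwise.}

The twisted Jacquet module $(\pi_2)_{Y,\psi}$ is a representation of the subgroup $Q\subset\GL_m(k)$ fixing the first column vector, embedded by $h\mapsto\diag(I_m,h)$. Its Bernstein--Zelevinsky filtration is built from Jacquet modules of $\pi_2$ of type $(j,n-j)$ with $m<j\le n$. Only $j=n$ contributes. Hence a Whittaker function dies in $(\pi_2)_{Y,\psi}$ as soon as it vanishes at $\diag(I_m,h)$ for all $h\in Q$.

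These matrices preserve $L$. By Proposition \ref{prop:chen} with $r=m-1$, each $A_zW_{M_0}$ agrees with $W_{M_0}$ on them. This proves the claim.

\emph{Step 4.} Let $\mathcal{U}$ be the space of vectors $V\in\bigcap_{z}\pi_1[z]$ for which $A_zV$ does not depend on $z\in L\setminus\{0\}$. Since $N$ preserves $L$, the space $\mathcal{U}$ is $N$-stable by \eqref{eq:equiv}. Since $Y$ fixes $L$ pointwise, it commutes with every $A_z$.

By Steps 2 and 3, the $\psi$-average of $W_{M_0}$ over $Y\cap N_M$ lies in $\mathcal{U}$ for large $M$. Averaging further over $N_M$ gives $W_M\in\mathcal{U}$. Let $W'$ be the common value of $A_zW_M$. If $Lg\cap L\neq0$, choose $z\neq0$ in this intersection. Then $zg^{-1}\in L$, and Proposition \ref{prop:chen} gives $W'(g)=A_zW_M(g)=W_M(g)$.
\end{proof}

\subsection{The exterior square gamma factor}

\begin{proof}[Proof of Theorem A]
If $n\not\equiv2\pmod4$, the first assertion is the local converse theorem. So let $n=2m$ with $m$ odd, and suppose that $\pi_1\sim_{m-1}\pi_2$.

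Let $\tau$ be supercuspidal of rank less than $m$. Let $\mu_i(s)$ be the multiplicity of $\tilde\tau|\det|^{-s}$ in the cuspidal support of $\pi_i$. By multiplicativity, $\gamma(s,\pi_i\times\tau,\psi)$ has order $\mu_i(s)-\mu_i(s-1)$ at $s$. Since $\mu_i(s)=0$ for $\RE(s)\ll0$, we get $\mu_1=\mu_2$. Thus the two cuspidal supports have the same members of rank less than $m$.

Suppose there is such a member. Each support then has at most one other member $\sigma_i$, of rank less than $2m$, and $\sigma_1\sim_{m-1}\sigma_2$. The local converse theorem gives $\sigma_1\cong\sigma_2$. A generic representation is determined by its cuspidal support, so $\pi_1\cong\pi_2$.

Otherwise all members have rank $m$ or $2m$, and Proposition \ref{prop:compare} applies. The space $L\sigma\cap L$ is spanned by the vectors $e_{m+i}$ with $2i>m$. As $m$ is odd, it has dimension $(m+1)/2$. If $h$ is in the Shalika subgroup, then $L\sigma h\cap L$ has the same dimension. Two such subspaces of $L$ meet, so
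$$L\sigma h\sigma^{-1}\cap L\neq0 .$$
Therefore $\rho(\sigma^{-1})W_M$ and $\rho(\sigma^{-1})W'$ define the same function $W^{\mathrm{Sh}}$. They have the same integrals $J$ and $\tilde J$. The equality of gamma factors now follows from \eqref{eq:localFE} and Lemma \ref{lem:const}.

For sharpness, choose an even integer $d$ such that $d\ge r(n)$ and $d'=n-d\ge r(n)$. One may take $d=2j$ for $n=4j,4j+1,4j+2$, and $d=2j+2$ for $n=4j+3$. Let $q=|\mathfrak{o}/\mathfrak{p}|$. A character of $\mathbb{F}_{q^d}^\times$ of order $q^{d/2}+1$ is regular, and is trivial on $\mathbb{F}_{q^{d/2}}^\times$. By \cite{YZ20}, it gives a unitary level zero supercuspidal representation $\kappa$ of $\GL_d(k)$ for which $L(s,\kappa,\wedge^2)$ has a pole at $s=0$. Let $\kappa'$ be any unitary level zero supercuspidal representation of $\GL_{d'}(k)$. Consider the tempered representations
\begin{equation}\label{eq:family}
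\pi_a=\kappa|\det|^{d'a}\times\kappa'|\det|^{-da},\qquad a\in i\mathbb{R}.
\end{equation}
They all have the same central character.

Let $\tau$ be supercuspidal of rank $t<r(n)$, with Swan conductor $\mathrm{sw}(\tau)$. The $L$-factors of $\kappa\times\tau$ and $\kappa'\times\tau$ are trivial, because $t<d,d'$. Since $\kappa$ and $\kappa'$ have tame parameters, the conductors of these pairs are $d(t+\mathrm{sw}(\tau))$ and $d'(t+\mathrm{sw}(\tau))$. The dependence on $a$ therefore cancels in $\gamma(s,\pi_a\times\tau,\psi)$. So $\pi_a\sim_{r(n)-1}\pi_0$.

On the other hand, $L(s,\pi_a,\wedge^2)$ has a pole at $s=-2d'a$. For small $a\neq0$ this is not a pole of $L(s,\pi_0,\wedge^2)$. For a tempered representation the gamma factor determines the $L$-factor. Hence the two exterior square gamma factors differ.
\end{proof}

A unitary supercuspidal representation has a Shalika functional exactly when its exterior square $L$-factor has a pole at $0$ (see \cite{Mat14}). This gives the following.

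\begin{cor}
Let $m\geq3$ be odd, and let $\pi_1\sim_{m-1}\pi_2$ be unitary supercuspidal representations of $\GL_{2m}(k)$. Then $\pi_1$ has a Shalika functional if and only if $\pi_2$ does.
\end{cor}

\section{The Jacquet--Shalika integral over a number field}\label{sec:global}

In this section $n=6$, and $\Pi$ satisfies the hypotheses of Theorem B. Note that $\widetilde\Pi$ satisfies them too.

\subsection{Preliminaries and notations}

\subsubsection{Notations}
We keep the notation of Section \ref{sec:local} for algebraic groups, now over $F$. We write $V=F^6$ for the space of rows, and $[H]=H(F)\backslash H(\A)$. Unipotent quotients have volume one. We put $[\GL_3]^1=\GL_3(F)\backslash\{g:|\det g|=1\}$. We embed $\mathbb{R}_{>0}$ in the archimedean part of $\A^\times$, and fix a non-trivial character $\psi$ of $F\backslash\A$.

As in \cite{CPS94}, we use at each place the Whittaker model of the standard module with quotient $\Pi_v$. Fix a smooth vector $W=\prod_vW_v$ in their restricted tensor product.

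\subsubsection{The Whittaker series}
For a non-zero row $x$ and a non-zero column $\xi$ over $F$, put
$$\beta_x(g)=\sum_{e_6\gamma\in Fx}W(\gamma g),\qquad\tilde\beta_\xi(g)=\sum_{\gamma\xi\in F\,{}^te_1}W(\gamma g),$$
where $\gamma$ runs over $Z(F)N(F)\backslash G(F)$. These series converge absolutely, and
$$\beta_x(\gamma g)=\beta_{x\gamma}(g),\qquad\tilde\beta_\xi(\gamma g)=\tilde\beta_{\gamma^{-1}\xi}(g)\qquad(\gamma\in G(F)).$$
We use the following facts from \cite[Section 6]{CPS94}. Let $E$ be a proper non-zero subspace of $V$. The constant term of $\beta_x$ along $N_E$ vanishes if $x\in E$, and that of $\tilde\beta_\xi$ vanishes if $E\subset\ker\xi$. Moreover $\beta_{e_6}$ and $\tilde\beta_{{}^te_1}$ both have Whittaker coefficient $W$.

The involution $g\mapsto w\,{}^tg^{-1}w$, where $w$ is the long Weyl element, exchanges the two kinds of series. It replaces $(\Pi,\psi)$ by $(\widetilde\Pi,\psi^{-1})$.

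\subsubsection{The twisting hypothesis}
Let $0\le r\le2$, and let $E_{r+1}\subset\dots\subset E_5\subset E_6=V$ be a flag with $\dim E_j=j$. Let $Y$ be the unipotent radical of its stabilizer. Its abelianization is the product of $\Hom(E_{r+2}/E_{r+1},E_{r+1})$ and the groups $\Hom(E_{j+1}/E_j,E_j/E_{j-1})$ for $r+2\le j\le5$. Call a character $\theta$ of $[Y]$ \emph{generic} if it is non-trivial on each factor.

\begin{prop}\label{prop:hook}
Let $\theta$ be generic, let $x\in E_{r+1}$ be non-zero, and let $\ker\xi=E_5$. Then
$$\int_{[Y]}(\beta_x-\tilde\beta_\xi)(yg)\,\theta^{-1}(y)\,dy=0 .$$
\end{prop}

\begin{proof}
For $r=0$ this is the equality of the Whittaker coefficients. Let $r\ge1$. The first component of $\theta$ is given by a linear form on $E_{r+1}$; let $E_r$ be its kernel.

All triples $(Y,\theta,x)$ with $x\notin E_r$ are conjugate under $G(F)$. For such a triple the assertion is the identity $\mathbb{P}_rU=\mathbb{P}_rV$ of Cogdell and Piatetski-Shapiro, applied to $\widetilde\Pi$. They prove it by spectral inversion, assuming that all twists of rank at most $r$ are nice. See \cite{CPS99} and \cite[Lecture 10]{Cog04}.

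If $x\in E_r$, the group $\Hom(E_{r+1}/E_r,E_r)$ fixes $x$, $\xi$ and $\theta$. Expand the integral in a Fourier series along this group. The term of the trivial character vanishes, because it contains the constant term along $N_{E_r}$. The other terms vanish by the case $r-1$.
\end{proof}

\subsection{The Jacquet--Shalika integral}
We identify $L$ with $F^3$ by $x\mapsto(0,x)$. For $x\in L$, we call $x'=(x,0)$ the \emph{partner} of $x$. For a column $\xi\in F^3$, let $\xi'$ be the linear form $(y,x)\mapsto y\xi$ on $V$. For $g\in\GL_3(\A)$ define
$$f_x(g)=\int_{[M_3]}\beta_x(u(X)g^\Delta)\psi(-\tr X)\,dX,\qquad\tilde f_\xi(g)=\int_{[M_3]}\tilde\beta_{\xi'}(u(X)g^\Delta)\psi(-\tr X)\,dX .$$
If $\Pi$ were cuspidal, all these functions would be the Shalika coefficient of one cusp form. For $\Phi\in\Sch(\A^3)$ put
$$I(\Phi)=\int_{[\GL_3]^1}\sum_{x\neq0}f_x(g)\Phi(xg)\,dg,\qquad\tilde I(\Phi)=\int_{[\GL_3]^1}\sum_{\xi\neq0}\tilde f_\xi(g)\hat\Phi(g^{-1}\xi)\,dg .$$
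Write $\Phi_a(x)=\Phi(ax)$ for $a\in\A^\times$. The estimates we need are collected in the next lemma, which is proved in the appendix.

\begin{lem}\label{lem:conv}
\begin{enumerate}
\item The integrals $I(\Phi)$ and $\tilde I(\Phi)$ converge absolutely, even after the series for $\beta_x$ and $\tilde\beta_{\xi'}$ are substituted. The same holds if the Schwartz function depends on one more row or column, which is translated by $g$ and summed over $F^3$. All these integrals are continuous in the Schwartz function.
\item $I(\Phi_a)$ is rapidly decreasing as $|a|\to\infty$, and has polynomial growth as $|a|\to0$. For $\tilde I(\Phi_a)$ the two ends are exchanged.
\end{enumerate}
\end{lem}

We may therefore define
$$Z(s,\Phi)=\int_{\mathbb{R}_{>0}}I(\Phi_a)|a|^{3s}d^\times a,\qquad\tilde Z(s,\Phi)=\int_{\mathbb{R}_{>0}}\tilde I(\Phi_a)|a|^{3s}d^\times a,$$
for $\RE(s)\gg0$ and $\RE(s)\ll0$ respectively. Replacing $\Phi$ by $\Phi_c$ multiplies both by $\omega(c)^{-1}|c|^{-3s}$.

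\begin{prop}\label{prop:unfold}
With suitable Haar measures, for factorizable $\Phi$ we have
$$Z(s,\Phi)=\prod_vJ(s,W_v,\Phi_v),\qquad\tilde Z(s,\Phi)=\prod_v\tilde J(s,W_v,\Phi_v)$$
in the respective half planes.
\end{prop}

\begin{proof}
This is the unfolding of \cite[Section 6]{JS90}. We check that it needs no automorphy. The terms of $\beta_x$ correspond to bases $v_1=x,v_2,\dots,v_6$ of $V$ modulo $N(F)$. Each basis determines a maximal unipotent subgroup and a generic character of it. By Lemma \ref{lem:conv} we may group the terms into orbits under the stabilizer of $x$ in the Shalika subgroup. An orbit contributes only if its generic character agrees with the Shalika character where both are defined.

Agreement on $\Hom(V/L,Fx)$ forces $v_2\equiv x'\pmod L$. After moving by some $u(X)$, we have $v_2=x'$. Agreement on $(N_{Fx})^\Delta$, where $N_{Fx}\subset\GL_3$, then forces $v_3\in L+Fx'$. Now pass to $V/\langle x,x'\rangle$ and repeat. Only the orbit of $\sigma$ survives, and it gives the stated product. The dual integral is treated by the involution.
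\end{proof}

\subsection{Constant terms}
The following proposition is the only place where the twisting hypothesis is used.

\begin{prop}\label{prop:key}
Let $x\in L$ and $\xi$ be non-zero, with $x\xi=0$. Then $f_x-\tilde f_\xi$ has zero constant term along each of the subgroups $N_{\ker\xi}$ and $N_{Fx}$ of $\GL_3$.
\end{prop}

\begin{proof}
The involution preserves the Shalika subgroup and exchanges the two assertions, so we prove the first. Choose a basis $x_1,x_2,x_3$ of $L$ such that $\ell=\ker\xi=\langle x_1,x_2\rangle$. Let $y_i$ be the partner of $x_i$. Put
$$D=\beta_x-\tilde\beta_{\xi'},\qquad E_5=\ker\xi'=L+\langle y_1,y_2\rangle,\qquad E_4=\ell+\langle y_1,y_2\rangle .$$
Let $R$ be the unipotent group generated by the $u(X)$ and $(N_\ell)^\Delta$. Let $\Psi$ be the character $u(X)n^\Delta\mapsto\psi(\tr X)$ of $[R]$. We must show that the integral of $D\Psi^{-1}$ over $[R]$ vanishes.

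The group $N_{E_5}$ consists of the maps $y_3\mapsto y_3+w$ with $w\in E_5$, and it fixes $x$. Expand $D=\sum_\eta D_\eta$ along it, where $\eta\in E_5^*$ corresponds to the character $\psi(\eta(w))$. The elements with $w\in L$ belong to $R$. So only those $\eta$ contribute whose restriction to $L$ is the coordinate $x_3^*$.

These $\eta$ form one orbit under $R(F)$, as we see from the maps $y_i\mapsto y_i+c_ix_3$ for $i=1,2$. The orbit contains the form $\eta_0$ with kernel $E_4$. Since $[R]$ is compact, we may unfold. It then suffices to show that the integral of $D_{\eta_0}\Psi^{-1}$ over $[R_0]$ vanishes, where $R_0$ is the stabilizer of $\eta_0$.

For $w\in E_4$, let $n_w$ send $x_3$ to $x_3+w$ and fix the other basis vectors. The quotient of $R_0$ by $R_0\cap N_{E_5}$ is the abelian group $\Hom(E_5/\ell,\ell)$. Each element of $(N_\ell)^\Delta$ is the product of some $n_w$ with $w\in\ell$ and an element of $N_{E_5}$ on which the character of $\eta_0$ is trivial. Hence it is enough to prove that
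\begin{equation}\label{eq:inner}
\int_{[\ell]}D_{\eta_0}(n_wg)\,dw=0\qquad(g\in G(\A)).
\end{equation}

The elements $n_w$ with $w\in E_4$ fix $x$ and $\eta_0$. Expand $D_{\eta_0}$ along them. Only the forms $\eta'\in E_4^*$ that vanish on $\ell$ contribute to \eqref{eq:inner}. The term $\eta'=0$ contains the constant term of $D$ along $N_{E_4}$, and so vanishes.

If $\eta'\neq0$, then $E_3=\ker\eta'$ contains $\ell$, and hence contains $x$. So we may expand once more, along $\Hom(E_4/E_3,E_3)$. The term of the trivial character contains the constant term along $N_{E_3}$. Every other term is a generic coefficient for the flag $E_3\subset E_4\subset E_5$, and vanishes by Proposition \ref{prop:hook}.
\end{proof}

\subsection{The functional equation}

\subsubsection{An automorphic function on $\SL_2$}
Fix a finite place $v_0\in S$. Call a Schwartz function $\Xi(x,y)$ on $\A^3\times\A^3$ \emph{special} if it vanishes whenever $x_{v_0}$ and $y_{v_0}$ are linearly dependent. The group $\SL_2(\A)$ acts on special functions by
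$$\left(\begin{pmatrix}a&b\\c&d\end{pmatrix}\Xi\right)(x,y)=\Xi(ax+cy,\,bx+dy).$$
Define
\begin{gather*}
\Xi^\flat(x)=\int\Xi(x,y)\,dy,\qquad\Xi^\sharp(x,\xi)=\int\Xi(x,y)\psi(y\xi)\,dy,\\
\widehat\Xi(\eta,\xi)=\int\Xi^\sharp(x,\xi)\psi(x\eta)\,dx .
\end{gather*}
For special $\Xi$, put
\begin{align*}
\mathcal{F}(\Xi)&=\int_{[\GL_3]^1}\sum_{x\neq0}\sum_yf_x(g)\,\Xi(xg,yg)\,dg,\\
\tilde{\mathcal{F}}(\Xi)&=\int_{[\GL_3]^1}\sum_{\xi\neq0}\sum_\eta\tilde f_\xi(g)\,\widehat\Xi(g^{-1}\eta,g^{-1}\xi)\,dg+\tilde I(\Xi^\flat).
\end{align*}

\begin{prop}\label{prop:E}
The function $\mathcal{E}(h)=\mathcal{F}(h\Xi)-\tilde{\mathcal{F}}(h\Xi)$ on $\SL_2(\A)$ is left $\SL_2(F)$-invariant and of moderate growth. Its constant term is $(I-\tilde I)((h\Xi)^\flat)$.
\end{prop}

\begin{proof}
Moderate growth follows from Lemma \ref{lem:conv}(1).

Only independent pairs $(x,y)$ occur in $\mathcal{F}$, and they form one orbit under $\GL_3(F)$. The stabilizer of a pair spanning $\ell$ contains $N_\ell$ as a normal subgroup. So after unfolding, $f_x$ enters only through its constant term along $N_\ell$. By Proposition \ref{prop:key}, this constant term is the same for all non-zero $x\in\ell$. Since $\SL_2(F)$ changes a pair but not its span, $\mathcal{F}$ is invariant.

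The Fourier transform of $\Xi^\flat$ is $\widehat\Xi(\cdot,0)$. So $\tilde{\mathcal{F}}$ is a sum over all pairs $(\eta,\xi)\neq(0,0)$, each weighted by $\tilde f_\zeta$ for some non-zero $\zeta$ in the span of the pair. For dependent pairs there is no choice of $\zeta$, up to a scalar. For independent pairs the choice does not affect the integral, by the assertion about $N_{Fx}$ in Proposition \ref{prop:key}. Thus $\tilde{\mathcal{F}}$ is invariant.

Now apply Poisson summation in $y$ to $\mathcal{F}$, and in $\eta$ to $\tilde{\mathcal{F}}$. Since $\Xi^\sharp(0,\cdot)=0$, we get
$$\mathcal{F}(\Xi)-\tilde{\mathcal{F}}(\Xi)=(I-\tilde I)(\Xi^\flat)+\int_{[\GL_3]^1}\sum_{x\neq0,\ \xi\neq0}(f_x-\tilde f_\xi)(g)\,\Xi^\sharp(xg,g^{-1}\xi)\,dg .$$
The element $\left(\begin{smallmatrix}1&b\\&1\end{smallmatrix}\right)$ does not change $\Xi^\flat$, and multiplies $\Xi^\sharp(x,\xi)$ by $\psi(-b\,x\xi)$. So the constant term keeps only the pairs with $x\xi=0$. These form one orbit, whose stabilizer contains $N_{\ker\xi}$ as a normal subgroup. Their contribution is zero by Proposition \ref{prop:key}.
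\end{proof}

\subsubsection{Continuation of the integrals}

\begin{thm}\label{thm:zeta}
Let $W$ and $\Phi$ be factorizable and unramified outside $S$, and suppose that $\Phi_{v_0}(0)=0$. Then $Z(s,\Phi)$ and $\tilde Z(s,\Phi)$ continue to the same meromorphic function on $\C$. Its product with $L^S(3s-1,\omega)$ is holomorphic outside $\{\frac13,\frac23,1\}$. At $s=1$ the product has at most a simple pole, and has none unless $\omega=1$.
\end{thm}

\begin{proof}
Put $\mu_s=\omega|\cdot|^{3s-1}$. Let $K$ be the standard maximal compact subgroup of $\SL_2(\A)$. For $\phi\in\Sch(\A^2)$ and $\kappa\in K$, consider Tate's integral
$$\zeta(s,\phi,\kappa)=\int_{\A^\times}\phi((0,c)\kappa)\,\mu_s(c)\,d^\times c,$$
continued meromorphically in $s$. For special $\Xi$, define
$$\mathcal{Z}(s,\phi)=\int_KZ(s,(\kappa\Xi)^\flat)\,\zeta(s,\phi,\kappa)\,d\kappa\qquad(\RE(s)\gg0).$$
Define $\tilde{\mathcal{Z}}(s,\phi)$ for $\RE(s)\ll0$ by the same formula with $\tilde Z$. We say that an expression in $\mathcal{Z}$ \emph{matches} if it and the same expression in $\tilde{\mathcal{Z}}$ are restrictions of one entire function.

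\emph{Step 1.} Let $\hat\phi$ be the symplectic Fourier transform, which commutes with $\SL_2(\A)$. Call $\phi$ \emph{admissible} if $\phi(0)=\hat\phi(0)=0$ and $\int_\A\phi((0,c)h)\,dc=0$ for all $h\in\SL_2(\A)$. By Fourier inversion, $\hat\phi$ is then admissible too. We claim that for such $\phi$,
\begin{equation}\label{eq:match}
\mathcal{Z}(s,\phi)-\mathcal{Z}(s,\hat\phi)\quad\text{matches.}
\end{equation}

Put $\varphi(h)=\sum_{c\in F^\times}(\phi-\hat\phi)((0,c)h)$, and let $B\subset\SL_2$ be the upper triangular subgroup. Poisson summation on a line shows that $\varphi$ is rapidly decreasing as the height of $(0,1)h$ tends to $0$ or to $\infty$. Poisson summation on the plane shows that $\sum_{\gamma\in B(F)\backslash\SL_2(F)}\varphi(\gamma h)=0$.

Hence the integral of $\mathcal{E}\varphi$ over $B(F)\backslash\SL_2(\A)$ converges absolutely and is zero. We apply this to the special function $|a|^3\Xi(ax,ay)$, for $a\in\mathbb{R}_{>0}$. Write $h=\diag(c^{-1},c)\kappa$. The invariant measure is $|c|^2d^\times c\,d\kappa$, and
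$$(h\Xi)^\flat=|c|^{-3}((\kappa\Xi)^\flat)_{1/c}.$$
By Proposition \ref{prop:E}, the function
$$H(a)=\int_K\int_{F^\times\backslash\A^\times}I\big(((\kappa\Xi)^\flat)_{a/c}\big)\,\varphi(\diag(c^{-1},c)\kappa)\,|c|^{-1}d^\times c\,d\kappa$$
is unchanged when $I$ is replaced by $\tilde I$.

By Lemma \ref{lem:conv}(2), the formula with $I$ shows that $H$ is rapidly decreasing as $a\to\infty$. The formula with $\tilde I$ shows that it is rapidly decreasing as $a\to0$. So $\int H(a)|a|^{3s}d^\times a$ is entire. For $\RE(s)\gg0$ the first formula evaluates this integral as $\mathcal{Z}(s,\phi)-\mathcal{Z}(s,\hat\phi)$. For $\RE(s)\ll0$ the second evaluates it as $\tilde{\mathcal{Z}}(s,\phi)-\tilde{\mathcal{Z}}(s,\hat\phi)$. This proves \eqref{eq:match}.

\emph{Step 2.} For an idele $c$, let $T_c\phi(v)=\phi(cv)$. This operator preserves admissibility. It multiplies $\mathcal{Z}(s,\phi)$ by $\mu_s(c)^{-1}$, and $\mathcal{Z}(s,\hat\phi)$ by $|c|^{-2}\mu_s(c)$. The same is true for $\tilde{\mathcal{Z}}$. Combining \eqref{eq:match} for $\phi$ and for $T_c\phi$, we find that $(1-|c|^{-2}\mu_s(c)^2)\mathcal{Z}(s,\phi)$ matches.

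For arbitrary $\phi$ and ideles $c_0,c_1,c_2$, the function $\prod_{j=0}^2(1-|c_j|^jT_{c_j})\phi$ is admissible. Indeed, the three factors kill the value at $0$, the line integrals, and the total integral. Therefore $p(s)\mathcal{Z}(s,\phi)$ matches for every $\phi$, where
$$p(s)=(1-|c|^{-2}\mu_s(c)^2)\prod_{j=0}^2(1-|c_j|^j\mu_s(c_j)^{-1}).$$
We can choose $c,c_0,c_1,c_2$ so that $p(s_0)\ne0$, unless $\mu_{s_0}^2=|\cdot|^2$ or $\mu_{s_0}\in\{1,|\cdot|^2\}$. As $\omega$ is trivial on $\mathbb{R}_{>0}$, the exceptions have $s_0\in\{\frac13,\frac23,1\}$. The point $s_0=1$ is an exception only if $\omega=1$, and then $p$ can be given a simple zero there.

\emph{Step 3.} Outside $S$, let $\Xi$ and $\phi$ be the characteristic functions of the standard lattices. Given $\phi_0\in C_c^\infty(\SL_2(F_S))$, define the component of $\phi$ at $S$ by
$$\phi_S((0,1)h)=\int_{F_S}\phi_0\left(\left(\begin{smallmatrix}1&b\\&1\end{smallmatrix}\right)h\right)db .$$
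Its support is compact and avoids $0$ at each place. So the part of Tate's integral at $S$ converges for all $s$, and the remaining part is $L^S(3s-1,\omega)$. It follows that
$$\mathcal{Z}(s,\phi)=L^S(3s-1,\omega)\,Z(s,(\phi_0*\Xi)^\flat),\qquad\phi_0*\Xi=\int\phi_0(h)\,h\Xi\,dh,$$
and likewise for $\tilde{\mathcal{Z}}$.

By the Dixmier--Malliavin theorem \cite{DM78}, every special function that is standard outside $S$ is a finite sum of such convolutions. Finally, $\Phi$ is of the form $\Xi^\flat$ with $\Xi$ special. To see this, write $\Phi_{v_0}$ as a combination of characteristic functions of small balls not containing $0$. For each ball, let $y_{v_0}$ range over a small ball around a vector independent of its center. The theorem now follows from Step 2.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{prop:unfold} and the unramified computation of \cite[Section 7]{JS90},
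\begin{align*}
Z(s,\Phi)&=L^S(s,\Pi,\wedge^2)\prod_{v\in S}J(s,W_v,\Phi_v),\\
\tilde Z(s,\Phi)&=L^S(1-s,\widetilde\Pi,\wedge^2)\prod_{v\in S}\tilde J(s,W_v,\Phi_v).
\end{align*}
For $v\in S$, take $W_v$ in the irreducible generic subrepresentation of the Whittaker model. This subrepresentation has the same Artin gamma factor as $\Pi_v$. The local integrals are meromorphic and satisfy \eqref{eq:localFE} with that factor, by \cite{Mat14,Rag} at the finite places and \cite[Theorem 1.1]{JLST} at the archimedean ones.

At the finite places of $S$ we use the data of Lemma \ref{lem:const}. These have $\Phi_v(0)=0$, and $J$ is a non-zero constant. At the archimedean places, a theorem of Belt \cite{Bel11} lets us make $J$ holomorphic and non-zero at any given point. All assertions now follow from Theorem \ref{thm:zeta}, since $L^S(3s-1,\omega)\neq0$ for $\RE(s)>\frac23$.
\end{proof}

\begin{rem}\label{rem:nonaut}
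Suppose that a cuspidal representation of $\GL_6(\A)$ has a local component of the form \eqref{eq:family}, with $\kappa,\kappa'$ of level zero and $d=d'=3$. A small change of $a$ does not affect the local factors of twists of rank $1$ and $2$. The resulting representation satisfies the hypotheses of Theorem B. By strong multiplicity one it is not automorphic.
\end{rem}

\begin{rem}\label{rem:limit}
In the proof of Proposition \ref{prop:key}, the vector $x$ is known to lie in a subspace of codimension $3$ in the flag. For $\GL_{2m}$, the same expansion therefore leads to twists of rank up to $2m-4$. This is less than $m$ only when $m\le3$. For $m=5$ a term involving twists of rank $6$ remains, and we do not know how to remove it.
\end{rem}

\section{An $L$-function of degree $15$ for $\GL_3$}\label{sec:application}

Let $\pi$ be as in Theorem C. Define $\Pi_v=\Sym^2\pi_v$ by the local Langlands correspondence, and put $\Pi=\otimes_v\Pi_v$. Its central character is $\omega_\pi^4$, and $L^S(s,\Pi,\wedge^2)=L^S(s,\pi,\varrho)$. So Theorem C follows from Theorem B and the next proposition. The proposition is a standard consequence of the Langlands--Shahidi method, and we indicate the results it rests on.

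\begin{prop}
The function $L(s,\Pi\times\tau)$ is nice for every cuspidal representation $\tau$ of $\GL_1(\A)$ or $\GL_2(\A)$.
\end{prop}

\begin{proof}
We may assume that $\tau$ is unitary. By Kim and Shahidi \cite{KS02}, the product $\pi\boxtimes\tau$ is automorphic, and is compatible with the local correspondence at every place. Thus
\begin{equation}\label{eq:quot}
L(s,\Pi\times\tau)=\frac{L(s,(\pi\boxtimes\tau)\times\pi)}{L(s,(\tilde\pi\otimes\omega_\pi)\times\tau)}
\end{equation}
satisfies the standard functional equation.

The representation $\Sym^2\otimes\mathrm{St}$ is the first representation $r_1$ attached to a maximal Levi subgroup of type $A$. For $\tau$ on $\GL_1$ this is $\GL_3\times\GL_1\subset\mathrm{GSpin}_7$. For $\tau$ on $\GL_2$ it is a Levi subgroup of type $A_2\times A_1$ in $F_4$; see \cite{Sha88,Kim05}.

Shahidi's local factors for $r_1$ are the factors of $\Pi_v\times\tau_v$. For gamma factors, multiplicativity reduces this to supercuspidal data, for this Levi subgroup or a smaller one. Such data can be globalized without ramification at the other finite places \cite[Proposition 5.1]{Sha90}. Comparing Shahidi's functional equation with that of the quotient \eqref{eq:quot}, or of its analog in smaller rank, gives the equality. The $L$-factors then agree for tempered data by \cite{HO13}, and in general by the Langlands classification.

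Suppose that the long Weyl element fixed the inducing representation, up to an unramified twist. At almost every place we would then have $\pi_v\cong\tilde\pi_v\otimes\nu_v$ and $\tau_v\cong\tilde\tau_v\otimes\nu_v^{-2}$, after replacing $\tau$ by an unramified twist. Comparing central characters expresses $\nu_v$ through $\omega_\pi$ and $\omega_\tau$. So the $\nu_v$ would come from a Hecke character, and $\pi$ would be essentially self-dual. This is excluded.

The global intertwining operator is therefore holomorphic for $\RE(s)\ge0$. The normalized local operators are holomorphic and non-zero for $\RE(s)\ge\frac12$ by \cite{Kim05}. The other $L$-functions in the constant term are twisted symmetric square and standard $L$-functions. They do not vanish for $\RE(s)\ge1$ \cite{Sha97}. As in \cite{Kim99} and \cite[Proposition 2.1]{KS02}, it follows that $L(s,\Pi\times\tau)$ is entire. It is bounded in vertical strips by \cite{GS01}. The same argument applies to the dual.
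\end{proof}

\appendix

\section{Convergence of the Whittaker series}

We prove Lemma \ref{lem:conv}. Let $\|\cdot\|$ denote the usual adelic heights of vectors and matrices. Put $\hgt(g)=\inf_\gamma\|\gamma g\|$, where $\gamma$ runs over the rational matrices. The letters $C_i$ denote constants that do not depend on $B$.

\begin{lem}\label{lem:gauge}
There is $c>0$ such that, for all large $B$ and all $g\in G(\A)$ with $|\det g|=1$,
$$\sum_{e_6\gamma\in Fx}|W(\gamma g)|\ll_B\|xg\|^B\,\hgt(g)^{-cB}.$$
\end{lem}

\begin{proof}
Write $\gamma g=u\,\diag(a_1,\dots,a_6)\kappa$ in Iwasawa coordinates. Put $t_j=|a_{7-j}|$ and $y_j=t_{j+1}/t_j$. Then $t_1=\|xg\|$, and the $t_j$ depend only on the flag defined by $\gamma$. By the gauge estimate \cite[Section 6]{CPS94}, the terms belonging to one flag contribute
$$\ll_B\prod_jy_j^{-C_1}(1+y_j)^{-B}.$$

Let $T=t_1\prod_j(1+y_j)$. Every $t_j$ is at most $T$. Since $\prod_jt_j=1$, we have $T\ge1$ and $t_j\ge T^{-5}$. So the contribution of the flag is $\ll_Bt_1^BT^{C_2-B}$.

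Reducing $u$ and the $a_i$ modulo rational points shows that $\hgt(g)\ll T^{C_3}$. It follows that the flags with $T\le T_0$ have height $\ll T_0^{C_4}$ with respect to a reduced representative of $g$. So there are $\ll T_0^{C_5}$ of them. The lemma follows by summing dyadically over $T\gg\hgt(g)^{1/C_3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
Let $g\in\GL_3(\A)$ with $|\det g|=1$, and let $X$ lie in a compact set. By reduction theory, $\hgt(g)$ is bounded above and below by powers of the reciprocal of the least height of a rational subspace moved by $g$. A subspace of $L$ has the same height for $u(X)g^\Delta$ as for $g$. So $\hgt(u(X)g^\Delta)$ is at least a fixed positive power of $\hgt(g)$, up to a constant.

Lemma \ref{lem:gauge} now bounds $f_x(g)$, with absolute values inside its series, by $\|xg\|^B\hgt(g)^{-c'B}$ for some $c'>0$.

The number of rational lines with $\|xg\|\le T$ is $\ll((1+T)\hgt(g))^{C_6}$. The sum of a Schwartz function over one more row or column is $\ll\hgt(g)^{C_7}$. Fixing $B$ large, we obtain part (1), with a bound by a Schwartz seminorm. This also gives the polynomial growth in part (2).

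For $|a|\ge1$, write $\|xg\|^B=|a|^{-B}(|a|\,\|xg\|)^B$. The second factor is absorbed by the decay of $\Phi(axg)$. Hence $I(\Phi_a)\ll_B|a|^{-B}$ for every large $B$. The assertions for $\tilde I$ follow by the involution.
\end{proof}

\end{document}
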